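\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption-Notation}[Theorem]{Assumption-Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ext}{\mathcal Ext}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

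\title[The bicanonical map of primitive varieties]{The bicanonical map of primitive varieties with $q(X)=\dim X$: the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the primitive varieties of general type with $q(X)=\dim X\ge3$ whose bicanonical map is not birational, with no assumption on the Albanese variety. Such a variety belongs to one of three explicit families, or it is fibred over a direct factor of its Albanese variety by curves of genus $2$ or by members of the first two families. The bicanonical map is always birationally Galois with group $(\ZZ/2)^k$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X$ of maximal Albanese dimension is \emph{primitive} if the loci $V^i(\omega_X)=\{\alpha\in\Pic^0(X)\mid h^i(\omega_X\otimes\alpha)>0\}$ are finite for $i>0$. This is automatic when $\Alb(X)$ is simple. Suppose that $X$ is of general type and of maximal Albanese dimension, and that its bicanonical map is not birational. Surfaces of this kind were studied in \cite{CCM,CM}. In arbitrary dimension the following is known.
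\begin{itemize}
\item[(i)] If $X$ is primitive and $q(X)>\dim X$, then $X$ is birational to a theta divisor (Barja, Lahoz, Naranjo and Pareschi \cite{BLNP}).
\item[(ii)] The generic vanishing index of $\omega_X$ is at most $1$ (Lahoz \cite{La}).
\item[(iii)] If $q(X)=\dim X$ and $\Alb(X)$ is simple, then $\chi(\omega_X)=1$ and $|2K_X|$ separates the points of a general Albanese fibre (Zhang \cite[Thm.~1.1]{Zh}).
\end{itemize}

The primitive case with $q(X)=\dim X$ was left open in \cite{BLNP}. For simple $\Alb(X)$, the conjecture stated in \cite{Zh} is that only the varieties of type I below occur. Without simplicity $\chi(\omega_X)$ is unbounded \cite[Ex.~4.12]{Zh}, and Zhang expects the degree of the bicanonical map to be governed by the direct factors of $\Alb(X)$ \cite[Sec.~4.5]{Zh}. We settle the whole primitive case in dimension at least $3$.

\begin{Definition}\label{types}
A variety of \emph{type I} is a double cover $\operatorname{Spec}(\cO\oplus\cO(-\Theta))$ of a principally polarized abelian variety, branched along a reduced divisor in $|2\Theta|$.

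Let $L$ be an ample line bundle on an abelian variety $A'$ of dimension at least $2$, such that $|L|$ is a pencil without fixed divisor. The group $G=K(L)\cong(\ZZ/2)^2$ acts on both sides of the associated map $A'\dashrightarrow\PP^1$. Let $h\colon C\to\PP^1$ be a $G$-equivariant map from a smooth curve with $C/G\cong\PP^1$, and let $Y\subset A'\times C$ be the closure of the fibre product. We say that $Y/G$ is of \emph{type II} if $C$ is rational and $\deg h=3$, and of \emph{type III} if $C$ is elliptic and $\deg h=2$.
\end{Definition}

\begin{Theorem}\label{main}
Let $X$ be a primitive variety of general type with $q(X)=\dim X\ge3$. The bicanonical map of $X$ is not birational if and only if one of the following holds.
\begin{itemize}
\item[(a)] $X$ is birational to a variety of type I, II or III.
\item[(b)] $\Alb(X)=A_0\times B$ with $A_0,B\ne0$, and the general fibre of $X\to A_0$ is a curve of genus $2$ or is birational to a variety of type I or II.
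\end{itemize}
In both cases the bicanonical map is birationally the quotient by a group $(\ZZ/2)^k$, which acts faithfully on $\Alb(X)$ by changing the signs of factors of a product decomposition. If $\Alb(X)$ is not a product, then $k=1$ and $\chi(\omega_X)=1$.
\end{Theorem}

Together with (i), this describes all primitive varieties of general type and dimension at least $3$ with non-birational bicanonical map. It confirms Zhang's expectation on the degree. The conjecture for simple $\Alb(X)$ fails exactly because of types II and III (Example \ref{exist}). We do not classify surfaces (see Remark \ref{surf}) or non-primitive varieties.

The study of the fixed part of the paracanonical system in Section \ref{fixed} follows \cite[Sec.~4, 5]{BLNP} and \cite[Sec.~4]{Zh}. Types II and III are modelled on surfaces of Chen and Hacon \cite{CH} and of Penegini and Polizzi \cite{PP2}. The description of the Tschirnhaus sheaf by the transform of a line bundle comes from \cite{CH}, and the Heisenberg-equivariant setting from Alessandro and Catanese \cite{AC}.

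Section \ref{tools} collects the tools. In Section \ref{covers} we bound the degree of certain covers of abelian varieties, using a symmetry of their multiplication tensor. In Section \ref{bic} we prove Theorem \ref{main}.

\medskip
\textbf{Conventions.} We work over $\CC$ and often write line bundles additively, omitting pull-backs. For an abelian variety $A$, the dual is $\hat A$ and the Poincar\'e bundle is $\cP$. Let $a\colon X\to A$ be generically finite and surjective. A prime divisor on $X$ is \emph{exceptional} if its image is not a divisor. We put $dz=dz_1\wedge\dots\wedge dz_n$ and $\rho=a^*dz$, and write $\tr$ for the trace divided by $\deg a$. The trace gives splittings
\[
a_*\omega_X=\cO_A\oplus\cF,\qquad a_*\cO_X=\cO_A\oplus\cF^*.
\]
For general $z\in A$, division by $\rho$ identifies the fibre of $\cF$ with the functions on $a^{-1}(z)$ of sum zero. We blow up $X$ whenever convenient.

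\section{Definitions and technical results}\label{tools}

\subsection{The Fourier--Mukai transform}
A sheaf $\cG$ on $A$ is \emph{M-regular} if $\operatorname{codim}V^i(\cG)>i$ for $i>0$, and $IT^0$ if these loci are empty. It is \emph{continuously globally generated} (CGG) if it is generated by the sections of $\cG\otimes\alpha$, with $\alpha$ ranging over any dense open subset of $\hat A$. Let $R\Phi$ be the Fourier--Mukai transform in either direction, and put $\cG^\sharp=R\mathcal Hom(R\Phi\cG,\cO)$.

\begin{Proposition}[{\cite{Mu}, \cite[Prop.~2.13]{PaPo}, \cite[Sec.~2]{BLNP}}]\label{FM}\
\begin{itemize}
\item[(i)] The functor $\sharp$ is an anti-equivalence with $\cG^{\sharp\sharp}=\cG$ and $\CC(z)^\sharp=\cP_z^{-1}$. It commutes with $\boxtimes$, and turns push-forward by an isogeny into pull-back by the dual isogeny.
\item[(ii)] If $\cG$ is M-regular, then $\cG$ is CGG, and $\cG^\sharp$ is a torsion-free sheaf with fibres $H^0(\cG\otimes\alpha)^*$ and with $\Ext^i(\cG^\sharp,\cO)=R^i\Phi\cG$. It is locally free exactly outside $\bigcup_{i>0}V^i(\cG)$.
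\item[(iii)] If $L$ is ample on $\hat A$, then $E=L^\sharp$ is a simple $IT^0$ bundle with $\chi(E)=1$, and $\phi_L^*E\cong H^0(L)^*\otimes L$ for the isogeny $\phi_L\colon\hat A\to A$.
\end{itemize}
\end{Proposition}

\begin{Lemma}\label{parity}
If $L$ is ample and symmetric and $E=L^\sharp$, then $\iota=-1$ acts on $H^0(E\otimes E)$ by exchanging the two factors.
\end{Lemma}
\begin{proof}
By \cite[Thm.~2.5]{PaPo}, this space is spanned by the lines $H^0(E\otimes\alpha)\otimes H^0(E\otimes\alpha^{-1})$. Each has a generator $s\otimes\iota^*s$, which $\iota$ sends to $\iota^*s\otimes s$.
\end{proof}

\subsection{Generic vanishing}

\begin{Theorem}\label{gv}
Let $X$ be smooth projective of dimension $n$, and let $a\colon X\to A$ be generically finite onto its image.
\begin{itemize}
\item[(i)] $R^ia_*\omega_X=0$ for $i>0$. If $a(X)$ is an ample divisor, then $a_*\omega_X$ is M-regular \textup{\cite{EL,CJ}}.
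\item[(ii)] If $\hat A\to\Pic^0(X)$ is injective, then $R^n\Phi(a_*\omega_X)=\CC(0)$ \textup{\cite[Prop.~6.1]{BLNP}}.
\item[(iii)] Near $\alpha$, the transform $R\Phi(a_*\omega_X)$ is a minimal complex with terms $H^i(K_X+\alpha)\otimes\cO$, whose linear parts are the cup products with $H^1(\cO_A)$. If $V^i(a_*\omega_X)$ is finite for all $i>0$, then $(H^\bullet(X,-\alpha),\cup v)$ is exact in degrees $<n$ for every non-zero $v\in H^1(\cO_A)$ \textup{\cite{GL}, \cite[Thm.~1.2]{EL}}.
\end{itemize}
\end{Theorem}

We also use that complex conjugation identifies $H^i(X,-\alpha)$ with $H^0(\Omega^i_X\otimes\alpha)$, compatibly with products.

\begin{Lemma}\label{poles}
Let $a\colon X\to A$ be generically finite and surjective, with $\cF$ M-regular. Let $g$ be a rational section on $X$ of some $\alpha\in\hat A$. If the images of its non-exceptional polar divisors are invariant under an abelian subvariety $B\ne0$, then $g$ is pulled back from $A$.
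\end{Lemma}
\begin{proof}
Take $\beta$ general and $s\in H^0(K_X+\beta)$. On a general coset of $B$, the trace $\tr(gs)$ is a regular section of the non-trivial flat bundle $\alpha+\beta$. So it vanishes. Since $\cF$ is CGG, $g$ is constant on a general fibre of $a$.
\end{proof}

\begin{Lemma}\label{fibre}
Let $X$ be of general type and let $f\colon X\to A_0$ be a surjection onto an abelian variety, with general fibre $F$. A birational involution over $A_0$ which acts trivially on $H^0(2K_X)$ acts trivially on $H^0(2K_F)$.
\end{Lemma}
\begin{proof}
Kawamata--Viehweg vanishing on the canonical model of $X$ \cite{BCHM} shows that $f_*\omega_X^2$ is $IT^0$. Its anti-invariant summand has no sections, hence has zero transform and vanishes.
\end{proof}

\section{Covers defined by the transform of a line bundle}\label{covers}

\begin{Theorem}\label{cover}
Let $a\colon X\to A$ be generically finite and surjective, with $n=\dim X\ge2$. Suppose that $\cF\cong E=L^\sharp$ with $L$ ample and symmetric, and put $\delta=h^0(L)=\deg a-1$.
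\begin{itemize}
\item[(i)] Either $\delta\le3$ or $(n,\delta)=(2,7)$. If $\delta>1$, then $|L|$ has no fixed divisor.
\item[(ii)] If $\delta=1$ or $2$, then $X$ is birational to a variety of type I or II respectively.
\item[(iii)] If $\delta\ge3$, no birational involution $\sigma$ with $a\circ\sigma=-a$ acts trivially on $H^0(2K_X)$.
\end{itemize}
\end{Theorem}

If $\delta=1$, then $E$ is a principal polarization and the Stein factorization of $a$ is of type I. In the rest of this section $\delta\ge2$.

\subsection{The multiplication tensor}
Put $A'=\hat A$, $V=H^0(A',L)$ and $G=K(L)$. Let $a\colon X'\to A'$ be the pull-back of $X$ by $\phi_L$. Then
\[
a_*\omega_{X'}=\cO\oplus(V^*\otimes L),\qquad a_*\cO_{X'}=\cO\oplus(V\otimes L^{-1}),
\]
with $G$ acting through the theta group. In particular $X'$ is connected and $q(X')=n$. The product of two traceless elements has components
\[
\mathbf g\colon S^2V\to H^0(2L),\qquad m\colon S^2V\to V\otimes H^0(L)=V\otimes V.
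\]
For $p\in V^*$, let $m_p\colon S^2V\to V$ be the contraction of the last factor with $p$. Computing traces gives
\[
(\delta-1)\,\mathbf g(v,w)=\operatorname{Trace}\big(m_p(v,\cdot)\circ m_p(w,\cdot)\big)
\]
when $p$ is the evaluation at a point of $A'$. Use this formula to define $\mathbf g_p$ for all $p$, and put $\cA_p=\CC\oplus V$ with product $vw=\mathbf g_p(v,w)+m_p(v,w)$. Thus $a_*\cO_{X'}$ is pulled back from the family $\cA_p$.

At a general point of a divisor, the fibre of a normal cover is curvilinear. The algebra $\cA_0$ is not, so $|L|$ has no fixed divisor. Let $Q\subset\PP^{\delta-1}$ be the closure of the image of $A'$ under $|L|$. The algebras $\cA_p$ with $[p]\in Q$ are associative. They define an integral finite flat cover
\[
\Sigma=\operatorname{Spec}\big(\cO_Q\oplus V\otimes\cO_Q(-1)\big)\to Q,
\]
and $X'$ is birationally and equivariantly its pull-back.

The local system of traceless functions on the fibres of $X\to A$ is irreducible. Indeed it has finite monodromy, and a parallel endomorphism preserves bounded functions, so it extends to the simple bundle $E^*$. In particular there is no field strictly between $\CC(A)$ and $\CC(X)$.

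\begin{Lemma}\label{sym}
The tensor $m$ takes values in $S^2V$. That is, $p'\circ m_p=p\circ m_{p'}$ for all $p,p'\in V^*$.
\end{Lemma}
\begin{proof}
By Lemma \ref{parity}, $\mathbf g\in H^0(S^2E)$ is $\iota$-invariant. For local sections $f,f'$ of $E^*$, the form $b(f,f')=\tr(f'df-f\,df')$ is holomorphic. It satisfies $b(hf,f')=h\,b(f,f')+\mathbf g(f,f')\,dh$ for $h\in\cO_A$. Hence $b-\iota^*b$ is an anti-invariant section of $\Lambda^2E\otimes\Omega^1_A$. By Lemma \ref{parity} all sections of this bundle are invariant, so $b=\iota^*b$.

The connection of the local system is determined by $2\mathbf g(\nabla f,f')=d(\mathbf g(f,f'))+b(f,f')$, so it is $\iota$-invariant. Therefore $m^-=m-\iota^*m$ is a parallel map $S^2E^*\to E^*$.

The $G$-invariant endomorphisms of $V\otimes V$ have a basis $\tilde g\otimes\tilde g^{-1}$, where $\tilde g$ lifts $g\in G$ to the theta group. So $\iota$ acts on them as conjugation by the exchange of factors. It follows that $m^-$ is twice the $\Lambda^2V$-component of $m$, and $p\circ m^-_p=0$. The image of $m^-$ is thus a proper sub-local system, and $m^-=0$.
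\end{proof}

By a \emph{point} we mean a quadruple $(p,\rho,y,u)$, where $[p]\in Q$, the element $\rho+y\in\CC\oplus V$ spans a one-dimensional ideal of $\cA_p$, and $V$ acts on this ideal through $u\in V^*$. Then $y\ne0$ and
\begin{equation}\label{point}
m_p(v,y)=u(v)y-\rho v,\qquad u(y)=\delta\rho,
\end{equation}
the second equation being the trace of the first. Put $s=p(y)$. For any two points, Lemma \ref{sym} applied to $(y,y')$ gives
\begin{equation}\label{fay}
u(y')\,p'(y)-u'(y)\,p(y')=\rho s'-\rho's.
\end{equation}

Evaluation of $n$-forms at a general point of $X'$ is an element of $(a_*\omega_{X'})^*=a_*\cO_{X'}$ spanning an ideal of the fibre. So $X'$ carries a tautological point, with
\[
p,u\in V^*\otimes H^0(X',L),\qquad y\in V\otimes H^0(K_{X'}-L),
\]
and with $\rho$ as in the Conventions. The sections of $L$ on $X'$ are the $u(v)+p(v')$ with $v,v'\in V$. The sections of $K_{X'}-L$ are the $\ell(y)$ with $\ell\in V^*$. The function $s/\rho$ descends to $X$ and is non-zero and traceless, so it separates the points of a general fibre.

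Likewise $V^*\otimes\cO_Q(1)$ maps to the relative dualizing sheaf $\omega_{\Sigma/Q}$. It generates this sheaf, since $y\neq0$ for every point.

\subsection{Base points}
A \emph{base point} is a point with $\rho=s=0$. For a base point $(p_0,0,y_0,u_0)$, equation \eqref{fay} gives an equality of rational functions on $X'$:
\begin{equation}\label{psi}
\psi:=\frac{u(y_0)}{p(y_0)}=\frac{u_0(y)}{p_0(y)}.
\end{equation}
The function $\psi$ is non-zero and traceless, so $\psi\notin\CC(A')$. In particular
\begin{equation}\label{indep}
u_0\notin\CC p_0.
\end{equation}

\begin{Lemma}\label{finite}
If $\delta\ge4$, only finitely many lines $\CC y_0$ occur in base points.
\end{Lemma}
\begin{proof}
\underline{Step 1}. Let $\Pi$ be the polar divisor of $\psi$. We show that every function $\varphi$ with poles bounded by $\Pi$ has constant trace.

By \eqref{psi} we can write $\varphi\,p(y_0)=u(v)+p(v')$ and $\varphi\,p_0(y)=\ell(y)$. Then $\tr\varphi=p(v')/p(y_0)$. Suppose that $v'\notin\CC y_0$. Multiply the identity $(u(v)+p(v'))p_0(y)=p(y_0)\ell(y)$ by $u(w)$ and take traces. We get
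\[
p_0(m_p(v,w))+p(v')p_0(w)=p(y_0)\ell(w).
\]
By Lemma \ref{sym}, this says that $m_{p_0}(v,w)=\ell(w)y_0-p_0(w)v'$ for all $w\in V$.

So the ideal of $\cA_{p_0}$ generated by $v$ and $y_0$ lies in $\langle1,v,v',y_0\rangle$. Since $\delta+1>4$ it is proper, and does not contain $1$. Hence the ideal $J=\{f\mid fv\in\CC y_0\}$ satisfies $J\cap V=\ker p_0$.

If $J\subset V$, then $J$ is an ideal of traceless elements, so it is nilpotent. Then $u_0$ vanishes on $J$, against \eqref{indep}. Otherwise $J$ is maximal, and its character restricts to a non-zero multiple $u_1$ of $p_0$. In this case $\langle v,y_0\rangle\subset V$ is an ideal with composition factor $\cA_{p_0}/J$, so it contains some $y_1\ne0$ killed by $J$. By \eqref{point}, $u_1(y_1)=0$. So $(p_0,0,y_1,u_1)$ is a base point, again against \eqref{indep}.

\underline{Step 2}. If the lemma fails, there is a family of base points over a smooth curve with $\CC y_c$ non-constant. After shrinking the curve, the polar divisors $\Pi_c$ of the functions $\psi_c$ form an algebraic family. So $\Pi_{c'}\sim\Pi_c+\beta$ with $\beta\in\Pic^0(A')$.

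As $\Pi_c\le\dv p(y_c)$, the function $\psi_{c'}$ is a ratio of two sections of $L+\beta$ on $X'$. For $\beta\ne0$ all such sections come from $A'$. Hence $\beta=0$, and $\Pi_c=\dv\pi_c$ for a family of sections $\pi_c$ of one line bundle. Step 1, applied to $\partial_c\pi_c/\pi_c$, shows that the norm of $\pi_c$ changes only by scalars. So $a_*\Pi_c$ is constant.

But $\psi_c$ is the section $y_c/p(y_c)$ of $V\otimes L^{-1}$. Thus the support of $a_*\Pi_c$ contains the divisor of $y_c\in H^0(A',L)$, which moves with $c$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{dimQ}
If $\delta\ge4$, then $\dim Q\le2$.
\end{Lemma}
\begin{proof}
Take $[p']\in Q$ general, so that $p'(y_0)\ne0$ for all base points. Choose three points over $p'$, normalized by $\rho'_j=1$. The vectors $y'_j$ are independent and the numbers $s'_j$ are distinct. If $\dim Q\ge3$, there is $[p]\in Q$ with $p(y'_j)=0$ for $j=1,2,3$.

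Choose $v=\sum c_jy'_j\ne0$ with $\sum c_j=\sum c_js'_j=0$. Then $p'(v)=0$, and by \eqref{point}
\[
p'(m_p(v,w))=p(m_{p'}(v,w))=0\qquad\text{for all }w\in V.
\]
So a minimal ideal inside $v\cA_p$ gives a point $(p,\rho,y,u)$ with $p'(y)=0$. By \eqref{fay}, $s=\rho s'_j$ for all $j$. This is therefore a base point, against the choice of $p'$.
\end{proof}

Suppose that $\dim Q=2$. Take a resolution $\tilde\Sigma$ of $\Sigma$ on which $[y]$ is a morphism. Let $M$ and $H$ be the pull-backs of $\cO(1)$ by $[p]$ and $[y]$.

\begin{Lemma}\label{prop}
If $\delta\ge4$ and $\dim Q=2$, then $\tau=(\delta+1)H-(\delta-1)M$ is numerically trivial, and $\delta+1$ divides $4\deg Q$.
\end{Lemma}
\begin{proof}
Differentiate \eqref{fay} in the second point along the diagonal. Using $u(y)=\delta\rho$ and $p(y)=s$, we find in local frames
\[
\frac{2\delta\,p(dy)-(\delta-1)\,ds}{s}=\frac{2\,u(dy)-(\delta-1)\,d\rho}{\rho}.
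\]
This form is regular away from the base points. Multiplying $y$ by $h$ and $p$ by $k$ adds $(\delta+1)\,d\log h-(\delta-1)\,d\log k$ to it. So it defines a holomorphic connection on $\tau$ away from the base points. By Lemma \ref{finite}, a general curve $\{\ell(y)=0\}$ avoids them. Hence $\tau H=0$.

Next, $\cA_{p_0}$ is Gorenstein for all but finitely many $[p_0]\in Q$. Indeed, if it is not, there are two points $(p_0,0,y_i,u_0)$ with $y_0,y_1$ independent and $p_0(y_0)=0$. Eliminating $u_0$ from the two equations \eqref{fay} gives on $X'$
\[
p_0(y)\big(u(y_1)p(y_0)-u(y_0)p(y_1)\big)=p_0(y_1)\,\rho\,p(y_0).
\]
The left side is non-zero, as $u(y_0)$ and $u(y_1)$ are independent over $\CC(A')$. So $p_0(y)$ divides $\rho\,p(y_0)$, and Lemma \ref{finite} leaves finitely many $[p_0]$.

Over the normalization of a general hyperplane section of $Q$, the sheaf $\omega_{\Sigma/Q}$ is therefore invertible, and it pulls back to $M+H$. Comparing its direct image with that of $\cO_\Sigma$ shows that its degree is $2\delta\deg Q$. Since $M^2=(\delta+1)\deg Q$, we get $HM=(\delta-1)\deg Q$, that is, $\tau M=0$. So $\tau^2=0$, and $\tau$ is numerically trivial by the Hodge index theorem. Finally $H^2=(\delta-1)^2\deg Q/(\delta+1)$ is an integer.
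\end{proof}

\subsection{Proof of Theorem \ref{cover}}
If $Q$ is a curve, it is rational, because $L$ is ample and $n\ge2$. The group $G$ acts faithfully on $Q$, and it is the square of an abelian group of order $\delta$. This forces $\delta=2$. Conversely, if $\delta=2$, then $Q=\PP^1$ and $\Sigma$ is an integral triple cover of arithmetic genus $0$. This proves (ii).

\emph{The case $\delta\ge4$, $n\ge3$.} Here $Q$ is a surface. Let $\tilde Q$ be an equivariant resolution, and write $M$ also for $\cO(1)$ on it. We claim that $H^0(K_{\tilde Q}+M)=0$. A non-zero section would pull back to an element of $H^0(\Omega^2_{A'})\otimes V$. The kernel of this form is the tangent space to the fibre of $A'\dashrightarrow Q$, and it would depend only on $[p]$. The fibres would then be unions of cosets of an abelian subvariety of dimension $n-2$, against the ampleness of $L$.

It follows that $p_g(\tilde Q)=0$. Since $A'$ dominates $\tilde Q$, the Albanese map of $\tilde Q$ is surjective, so $q(\tilde Q)\le1$. By the claim, a general curve in $|M|$ has genus at most $q(\tilde Q)$. Restricting $M$ to this curve gives $\delta=h^0(M)\ge\deg Q$. Also $\deg Q\ge\delta-2$, as $Q$ is non-degenerate. By Lemma \ref{prop},
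\[
(\delta,\deg Q)\in\{(5,3),(7,6),(11,9)\}.
\]
The theta group acts on $H^i(\tilde Q,jM)$ with weight $j$, so the prime $\delta$ divides $\chi(jM)$ for $j=1,2,3$. Then $\delta$ divides $\chi(3M)-2\chi(2M)+\chi(M)=\deg Q$, which is false.

\emph{The case $\delta\ge4$, $n=2$.} The base locus of $|L|$ is $G$-invariant and $|G|=\delta^2>L^2$, so it is empty. Hence $\deg Q$ divides $2\delta$, and Lemma \ref{prop} gives $\delta=7$. This completes (i).

In this case $H$ is numerically $\frac34L$ on $X'$. So $[y]$ is constant on the fibres of the map to the Stein factorization $\bar X'$. The sheaf $\omega_{\bar X'}$ is generated by $V^*\otimes L$, so it is invertible. Its local sections are regular on $X'$. Thus $\bar X'/G$ is the canonical model of $X$, with
\[
K^2=(7/4)^2\cdot8\cdot14/49=7,\qquad P_2=8.
\]
Suppose that $\sigma$ acts trivially on $H^0(2K_X)$, hence on $H^0(K_X)$. On the minimal model the fixed curves of $\sigma$ are contracted by $a$, so $K$ has degree $0$ on them. Also $\sigma$ acts trivially on the fibres of $2K$ at fixed points. By the holomorphic Lefschetz formula, $2K$ and $\cO$ have the same Lefschetz number. These numbers are $8$ and $1+2+2$, a contradiction.

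\emph{The case $\delta=3$} (compare the surfaces in \cite{PP4,AC}). Here $Q=\PP^2$, and $(p,u)$ embeds $\Sigma$ in $\PP^5$ as a non-degenerate quartic surface. The group $G=(\ZZ/3)^2$ has no fixed point in $\PP^5$, while an abelian group of odd order has one on any rational normal scroll. So $\Sigma$ is the Veronese surface $\PP^2$, with the Heisenberg action, and $\omega_{\Sigma/Q}=\cO(3)$. The invariant cubics $\rho$ and $s$ span the Hesse pencil. The pull-back of $\omega_{\Sigma/Q}$ is generated by $V^*\otimes V$, so it is a subsheaf of $\omega_{X'}$.

Suppose that $\sigma$ acts trivially on $H^0(2K_X)$. Its lift $(\sigma,-1)$ to $X'$ acts on $H^0(X',L)$, hence on $\Sigma$. It inverts $G$ and multiplies $\rho$ and $s$ by $(-1)^n$. Let $\Omega$ be the $2$-form on $\Sigma$ with a simple pole along a smooth cubic $\{s=\lambda\rho\}$. On this cubic $G$ is the group of $3$-torsion translations. So $\Omega$ is $G$-invariant and $\sigma^*\Omega=-\Omega$. For a suitable constant $(n-2)$-form $\theta$, the product $(s-\lambda\rho)\cdot(\Omega\wedge\theta)$ is then a non-zero anti-invariant section of $2K_X$. This contradiction completes (iii). \qed

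\section{The bicanonical map}\label{bic}

\begin{Assumption-Notation}
In Sections \ref{fixed}--\ref{nonempty}, $X$ is primitive and of general type, with $q(X)=\dim X=n\ge3$. Its Albanese map is $a\colon X\to A$, and its bicanonical map $\phi$ is not birational. Then $\cF$ is non-zero and M-regular. A \emph{pair} is a general point $(x,x')$ of an irreducible subvariety of $X\times X$, other than the diagonal, which dominates both factors and on which $\phi(x)=\phi(x')$.
\end{Assumption-Notation}

\subsection{The fixed part of the paracanonical system}\label{fixed}
Put $\cW=R^0\Phi\cF=(\cF^\sharp)^*$, and let $e\colon\cW\to\omega_X\otimes\cP$ be the evaluation map on $X\times\hat A$. Let $\cV_1,\dots,\cV_r$ be the components of its divisor of zeros which dominate $X$, repeated according to multiplicity. They dominate $\hat A$, because base change holds outside a finite set.

\begin{Lemma}\label{dec}
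The $\cV_i$ are distinct, and $A=A_0\times A_1\times\dots\times A_r$ with $A_i\ne0$ for $i>0$. Each $\cV_i$ is pulled back from a divisor on $X\times\hat A_i$ of class $(N_i\boxtimes L_i)\otimes\cP$, with $L_i$ ample.
\end{Lemma}
\begin{proof}
Define $f_i\in\operatorname{End}(\hat A)$ by $\cV_{i,\alpha}-\cV_{i,\beta}\sim f_i(\alpha-\beta)$. For general $\alpha$ we have $|K_X+\alpha|=|M_\alpha|+\sum\cV_{i,\alpha}$, where the fixed part of $|M_\alpha|$ does not depend on $\alpha$. Take $\alpha_1,\dots,\alpha_r$ near $\alpha$ and put $\alpha'=\alpha+\sum f_i(\alpha_i-\alpha)$. Then $|M_\alpha|+\sum\cV_{i,\alpha_i}$ is all of $|K_X+\alpha'|$, by dimension. Comparing fixed parts gives $\sum\cV_{i,\alpha_i}=\sum\cV_{i,\alpha'}$.

For general $\alpha_i$ the left side is reduced, so the $\cV_i$ are distinct. By continuity $\cV_{i,\alpha_i}=\cV_{i,\alpha'}$ for each $i$. Thus the $f_i$ are orthogonal idempotents, and $\cV_i$ is invariant under $\ker f_i$. Put $\hat A_i=f_i(\hat A)$ and $\hat A_0=\bigcap\ker f_i$. The class of $\cV_i$ is given by the see-saw principle. The bundle $L_i$ is ample because its general twist is effective.
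\end{proof}

After translating $a$, we assume that the $L_i$ are symmetric. Write $a=(a_0,\dots,a_r)$, and let $D_{i,x}\subset\hat A_i$ be the fibre of $\cV_i$ over $x$. For general $x$ it is reduced, and monodromy permutes its components transitively.

\begin{Lemma}\label{pair}
For every pair, $a_0(x)=a_0(x')$ and $a(x)\ne a(x')$. Moreover
\[
D_{i,x}+(-1)^*D_{i,x}=D_{i,x'}+(-1)^*D_{i,x'}\qquad(1\le i\le r).
\]
\end{Lemma}
\begin{proof}
Trivialize $\omega_X$ at $x$ and $x'$ by $\rho$, and let $e_x\colon\cW\to\cP_{a(x)}$ be the restriction of $e$. Since $|2K_X|$ does not separate the pair,
\[
e_x(\alpha)\otimes e_x(-\alpha)=e_{x'}(\alpha)\otimes e_{x'}(-\alpha).
\]
So $e_{x'}=g\,e_x$, where $g$ is a rational section of $\cP_{a(x')-a(x)}$ with $g(\alpha)g(-\alpha)=1$. The divisor of $g$ is $\sum(D_{i,x'}-D_{i,x})$. This proves the first and last assertions.

Suppose that $a(x)=a(x')$. By the last assertion, $D_{i,x'}$ arises from $D_{i,x}$ by replacing some of its components by their negatives. We treat here the case in which $D_{i,x'}=D_{i,x}$ for all $i$. Then $g=\pm1$. The sections of $\cF\otimes\alpha$ span all functions of sum zero on the fibre, so $g\ne1$. But a non-zero $s\in H^0(\cF)$ has $(s/\rho)(x)=(s/\rho)(x')\ne0$, as $s\rho\in H^0(2K_X)$. So $g\ne-1$. We have shown that
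\begin{equation}\label{differ}
\text{for every pair, }D_{i,x}\ne D_{i,x'}\text{ for some }i.
\end{equation}
Indeed, equality for all $i$ would imply $a(x)=a(x')$. In Sections \ref{empty} and \ref{nonempty} we deduce from \eqref{differ} and the two assertions already proved that
\begin{equation}\label{sign}
\text{for every pair and every }i,\quad D_{i,x'}=(\pm1)^*D_{i,x}.
\end{equation}
Then $a_i(x')=\pm a_i(x)$ with the same signs, and one sign is negative by \eqref{differ}. This gives $a(x)\ne a(x')$.
\end{proof}

Note that \eqref{differ} gives $r\ge1$, and that \eqref{sign} holds as soon as the general $D_{i,x}$ are irreducible. Once \eqref{sign} is known, $x'$ is determined by $x$ and the signs. So $\phi$ is then birationally the quotient by a subgroup of $\{\pm1\}^r$, as stated in Theorem \ref{main}.

Put $B=A_1\times\dots\times A_r$, $L=L_1\boxtimes\dots\boxtimes L_r$, $E=L^\sharp$ and $\delta=h^0(L)$. Put also $N=\sum N_i$ and $M=K_X-N$. Let $s$ be the equation of $\sum\cV_i$ on $X\times\hat B$, with restrictions $s_\alpha\in H^0(N+\alpha)$, and let
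\[
Z=\{\alpha\in\hat B\mid s_\alpha=0\}.
\]

\begin{Lemma}\label{dich}
We have $\cW=\cW_0\boxtimes L^{-1}$ with $\cW_0$ locally free, and $\cW^*/\cF^\sharp$ has support $\hat A_0\times Z$. If $Z\ne\emptyset$, then $A=A_1$ and $Z$ is finite.
\end{Lemma}
\begin{proof}
Division by $s$ gives the first formula, where $\cW_0$ is the direct image of $M\otimes\cP$ on $\hat A_0$. Outside a finite set $\cF^\sharp$ is locally free. Hence $\cW_0$ is locally free everywhere. The fibre of $\cF^\sharp\to\cW^*$ at $(\beta,\alpha)$ is the transpose of
\[
\cW_0\otimes\CC(\beta)\to H^0(M+\beta)\xrightarrow{\,s_\alpha\,}H^0(\cF\otimes\beta\otimes\alpha).
\]
For each $\beta$ this is injective for general $\alpha$, so it is injective exactly for $\alpha\notin Z$. Thus $\hat A_0\times Z$ is the support of the cokernel, and is finite. As $Z$ is a union of inverse images of subsets of the $\hat A_i$, the last assertion follows.
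\end{proof}

\subsection{The case $Z=\emptyset$}\label{empty}
Here $\cF=\cF_0\boxtimes E$, where $\cF_0$ is $IT^0$ of some rank $k$. Let $F$ be a general fibre of $a_0$, so $F=X$ if $A_0=0$. For $a\colon F\to B$ we have $a_*\omega_F=\cO_B\oplus E^{\oplus k}$. In particular $F$ is connected and $h^0(K_F)=k+1$.

\begin{Lemma}
We have $k=1$.
\end{Lemma}
\begin{proof}
For general $\alpha\in\hat B$, the space $H^0(K_F+\alpha)$ is spanned by the restrictions of the spaces $H^0(K_X+\beta+\alpha)$ with $\beta\in\hat A_0$, because $\cF_0$ is CGG. So it equals $s_\alpha U$, where $U=H^0(F,M)$ has dimension $k$. The section $s$ is a map $E\to a_*(N|_F)$. As $E$ is simple, multiplication identifies $U\otimes E$ with the traceless part of $a_*\omega_F$.

Dually, each $\lambda\in U^*$ gives a map $E^*\to a_*\cO_F$. The composition $\cO_B\to E^*\otimes E\to a_*(N|_F)$ is a section $\nu_\lambda$ with $\tr(\nu_\lambda m)=\delta\lambda(m)$ for $m\in U$. On the other hand $s_0|_F\ne0$ and $\tr(s_0m)=0$. Hence $h^0(F,N)\ge k+1$, and
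\[
k+1=h^0(K_F)\ge h^0(F,M)+h^0(F,N)-1\ge2k.\qedhere
\]
\end{proof}

If $\dim B=1$, then $F$ has genus $2$, and $|K_X|$ cuts out its canonical pencil. So each pair is conjugate under the hyperelliptic involution of $F$. This involution exchanges $|K_F+\alpha|$ and $|K_F-\alpha|$, which gives \eqref{sign}. We are in case (b).

If $\dim B\ge2$, Theorem \ref{cover} applies to $F$. Either $\delta=1$, or $\delta$ is prime and $|L|$ has no fixed divisor, in which case $r=1$. So no $L_i$ is numerically a proper multiple. The components of $D_{i,x}$ are numerically equivalent to each other, so $D_{i,x}$ is irreducible and \eqref{sign} holds.

If $\delta>1$, then $\phi$ is the quotient by an involution acting as $(1,-1)$ on $A_0\times B$. By Lemma \ref{fibre} it acts trivially on $H^0(2K_F)$, so $\delta=2$. Thus $F$ is birational to a variety of type I or II. We are in case (b) if $A_0\neq0$. If $A_0=0$, we are in case (a) and $\chi(\omega_X)=1$.

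\subsection{The case $Z\ne\emptyset$}\label{nonempty}
We show that $X$ is of type III. Now $A=A_1$ and $\cW^*=U^*\otimes L$ with $U=H^0(M)$. Write $D_x=D_{1,x}$. We have
\[
R^n\Phi\cF=0,\qquad R^{n-1}\Phi\cF=\Ext^n(\cW^*/\cF^\sharp,\cO).
\]
So $V^{n-1}(\cF)=Z$, and $V^i(\cF)\subset Z$ for all $i>0$. Since $q(X)=n$, we get $0\notin Z$. Therefore $H^i(\cO_X)=H^i(\cO_A)$ for $i<n$, and $Z$ is the set of $\alpha\ne0$ with $H^1(X,-\alpha)\ne0$.

\begin{Lemma}\label{reduced}
We have $Z=-Z$. For $\alpha\in Z$, the product $H^1(-\alpha)\otimes H^1(\alpha)\to H^2(\cO_X)$ is zero. Moreover $\cF^\sharp=U^*\otimes L\otimes I_Z$, and the general $D_x$ is irreducible.
\end{Lemma}
\begin{proof}
Let $\alpha\in Z$. By monodromy, every component of a general $D_x$ contains $\alpha$. By \eqref{differ} and the displayed equation of Lemma \ref{pair}, the negative of some component of $D_x$ is a component of $D_{x'}$. Hence $-\alpha\in D_x$, and $-\alpha\in Z$.

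Take non-zero classes $\xi\in H^1(-\alpha)$ and $\xi'\in H^1(\alpha)$, with conjugate $1$-forms $\eta,\eta'$. The form $\eta\wedge\eta'$ comes from $A$ and is decomposable. If it is non-zero, then $\xi v_1v_2=0$ for some independent $v_1,v_2\in H^1(\cO_A)$. By Theorem \ref{gv}(iii), for each non-zero $v\in\langle v_1,v_2\rangle$ there is a unique $\xi_v$ with $\xi v_1=\xi_vv$. The function $v\mapsto\xi_v$ is regular and homogeneous of degree $-1$ on $\CC^2\setminus0$, so it is zero. Then $\xi v_1=0$, against exactness. So $\eta\wedge\eta'=0$. In particular all forms in $H^0(\Omega_X^1\otimes\alpha)$ are pointwise proportional.

We claim that $H^1(-\alpha)\otimes H^1(\cO_A)\to H^2(-\alpha)$ is injective. A relation has the form $\sum g_j\eta\wedge dz_j=0$, where each $g_j\eta$ is holomorphic. These forms are closed, so $dg_j\wedge\eta=0$. If some ratio of the $g_j$ is non-constant, its level sets are algebraic leaves of $\eta$. On each leaf $\sum g_jdz_j$ is a constant form which restricts to zero, so the leaf maps onto a coset of an abelian subvariety of codimension one. There are only countably many such subvarieties, so the ratios are constant after all. Then $\eta\wedge\omega=0$ for a constant form $\omega\ne0$, against exactness.

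By the claim and Theorem \ref{gv}(iii), $R^{n-1}\Phi\cF$ is killed by $I_Z$. So is its dual $\cW^*/\cF^\sharp$. As $\cF^\sharp\subset I_Z\cW^*$, equality holds.

Finally, $e_x$ is a section of $\cF^\sharp\otimes\cP_{a(x)}$, namely the transform of the evaluation $\cF\to\CC(a(x))$. These sections span the fibre $H^0(\cF\otimes\alpha)^*$. So the general $D_x$ is smooth at $\alpha$, and it has only one component.
\end{proof}

Thus \eqref{sign} holds, and $\phi$ is the quotient by an involution $\sigma$ with $a\circ\sigma=-a$. We may assume that $\sigma$ is biregular. Call an $n$-form, a residue, or a class in $H^i(K_X)$ \emph{even} if $\sigma$ multiplies it by $(-1)^n$, and \emph{odd} if $\sigma$ multiplies it by $(-1)^{n-1}$. Then $H^0(K_X)$ is even and $H^1(K_X)=\rho H^1(\cO_A)$ is odd.

For $D\in|K_X|$, the space $H^0(\omega_X(D))$ is even, because $\sigma$ acts trivially on $H^0(2K_X)$. So the coboundary gives an injection
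\begin{equation}\label{odd}
H^0(\omega_D)^{\mathrm{odd}}\hookrightarrow H^1(K_X)\cong\CC^n.
\end{equation}
Let $T$ be a non-exceptional component of $D$. The constant $(n-1)$-forms restrict to odd sections of $\omega_D$ supported on $T\cup\sigma T$. They span a space whose dimension is the codimension of the stabilizer of $a(T)$. By \eqref{odd} we conclude:
\begin{itemize}
\item[$(*)$] if $0\le D'\le D$ and $a_*D'$ is ample, then every non-exceptional component of $D$ lies in $D'\cup\sigma D'$.
\end{itemize}

The divisor $a_*\dv s_0$ is ample, since the divisors $a_*\dv s_\alpha$ show that its general twist is effective. By $(*)$, $|M|$ does not move. So $\chi(\omega_X)=1$ and $\cF^\sharp=L\otimes I_Z$. Transforming gives
\begin{equation}\label{rank}
0\to\bigoplus_{\alpha\in Z}\alpha^{-1}\to E\to\cF\to0,\qquad\delta=\deg a-1+\#Z\ge2.
\end{equation}
Fix $\alpha\in Z$, and $\xi,\eta$ as above. Near $\alpha$, the transform $R\Phi\cF$ is a truncated Koszul complex. Hence
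\begin{equation}\label{koszul}
H^i(-\alpha)=\xi\cup H^{i-1}(\cO_A)\cong H^{i-1}(\cO_A)\qquad(1\le i\le n).
\end{equation}

We have $H^0(K_X)=\langle\rho,s_0\rangle$, and we may assume that $t=s_0/\rho\colon X\to\PP^1$ is a morphism. Let $T$ be a general fibre. As $t$ is traceless, Lemma \ref{poles} applied to $1/(t-t(T))$ shows that $a_*T$ is ample. So the Stein factorization of $t$ is a rational curve, and $h^0(K_X)=2$ shows that $T$ is connected.

By $(*)$, the fixed part $\Xi$ of $|K_X|$ is exceptional. So $t$ has a pole along every non-exceptional ramification divisor of $a$, and numerically
\begin{equation}\label{class}
a_*T=a_*K_X=2c_1(\cF)=2c_1(E).
\end{equation}
Put $D=T+\Xi$. By \eqref{odd}, the odd sections of $\omega_D$, and hence of $\omega_T$, are exactly the contractions $i_vdz|_T$ with $v\in T_0A$.

\begin{Lemma}\label{leaf}
We have $\eta\wedge dt=0$.
\end{Lemma}
\begin{proof}
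We have $\xi\cdot H^0(K_X)=0$ in $H^1(K_X-\alpha)$. Indeed, the dual space $H^{n-1}(\alpha)$ is $\xi'\cup H^{n-2}(\cO_A)$, and $\xi\xi'=0$. So $\xi$ is the coboundary of a section $\mu$ of $\cO_D(D)\otimes\alpha^{-1}$.

View $\eta$ and $dt$ as rational maps to $T_0^*A$. By \eqref{koszul}, the map $v\mapsto\eta(v)\rho=\eta\wedge i_vdz$ is an isomorphism $T_0A\to H^0(K_X+\alpha)$. By \eqref{koszul} and Serre duality, $\xi\colon H^0(K_X+\alpha)\to H^1(K_X)$ is injective. The section $\mu\,\eta(v)\rho$ of $\omega_D$ has coboundary $\xi\cdot\eta(v)\rho$. So its odd part is $i_{\Lambda v}dz|_T$ for an automorphism $\Lambda$ of $T_0A$. This $\Lambda$ does not depend on $T$, since the coboundary of a constant form is its product with the class of $T$.

As $\sigma^*\eta$ is pointwise proportional to $\eta$, this odd part is $\eta(v)$ times a rational form on $T$ independent of $v$. Also $i_vdz|_T=dt(v)\cdot\rho/dt$. Therefore $\eta$ is pointwise proportional to $dt\circ\Lambda$. It remains to see that $\Lambda$ is scalar.

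Let $P$ be a non-exceptional polar divisor of some $\eta(v)$. At a general point of $P$, the map $a$ has the form $(w_1,\dots,w_n)\mapsto(w_1^e,w_2,\dots,w_n)$ with $e\ge2$. Since $\eta$ is holomorphic on $X$ and $t$ has a pole along $P$, the directions of both $\eta$ and $dt$ tend to the conormal direction of $a(P)$. So all conormals of $a(P)$ lie in one eigenspace of the transpose of $\Lambda$.

Suppose that $\Lambda$ is not scalar. Fix an eigenvalue $\lambda$, and take $v\ne0$ annihilated by all the other eigenspaces. For $P$ belonging to another eigenvalue, $v$ is tangent to $a(P)$. It therefore lifts holomorphically at the general point of $P$, and $\eta(v)$ has no pole there. The conormals of the remaining divisors $a(P)$ span a proper subspace, so these divisors have a common stabilizer of positive dimension. By Lemma \ref{poles}, $\eta(v)$ comes from $A$. But $\eta(v)$ is non-zero, and it is traceless since $H^0(A,\alpha)=0$. This is a contradiction.
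\end{proof}

So $\eta/dt$ trivializes $\alpha$ on $T$. The group $\Gamma=\ker(\hat A\to\Pic^0(T))$ is finite, because $a(T)$ is ample, and it contains $\alpha$.

Any subgroup of $\Gamma$ defines an \'etale cover of $X$ over which $T$ splits completely. The Stein factorization of $t$ on this cover is a Galois cover of $\PP^1$ with the same group. Since $\sigma$ fixes $t$, it has a lift which acts trivially on this curve. That lift both centralizes and inverts the Galois group. Hence $2\Gamma=0$.

\begin{Lemma}\label{pg}
We have $p_g(T)=n+1$ and $\chi(\omega_T)\le2$.
\end{Lemma}
\begin{proof}
Let $\tilde X$ be the double cover defined by $\alpha$, with Stein factorization $f\colon\tilde X\to C$, and use the lift of $\sigma$ just described. The space $H^0(\omega_C)$ is spanned by $\eta$, so $C$ is elliptic. Split $f_*\omega_{\tilde X}=\cE^+\oplus\cE^-$ into even and odd parts. Both are nef \cite{Fu}.

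The bundle $\cE^-$ has rank $n$. The forms $\eta\wedge i_vdz$ give a map $\cO_C^{\oplus n}\to\cE^-$. It is split by integration along the fibres against constant antiholomorphic forms. So $\cE^-=\cO_C^{\oplus n}$. As $h^0(K_{\tilde X})=n+2$, we get $h^0(\cE^+)=2$.

The bundle $\cE^+$ contains the pull-back of $\cO_{\PP^1}(1)$, which has degree $2$. By Riemann--Roch this subsheaf is saturated, the quotient is nef of degree $0$, and $h^1(\cE^+)=0$. Suppose that the quotient is non-zero. Then $H^1(\cE^+\otimes\gamma)\ne0$ for some $\gamma\in\Pic^0(C)$, and $\gamma\ne0$.

By the Leray spectral sequence, Serre duality and conjugation, there is a non-zero $\theta\in H^0(\Omega^{n-1}_{\tilde X}\otimes\gamma)$ with $\sigma^*\theta=(-1)^n\theta$. The forms $\theta\wedge dz_j$ are odd, so they lie in $H^0(\cE^-\otimes\gamma)=0$. This forces $\theta=0$, a contradiction. So $\cE^+$ has rank one, and $p_g(T)=n+1$.

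For $0\ne v\in H^1(\cO_A)$, the map $\cup v\colon H^0(\omega_T)\to H^1(\omega_T)$ has rank at least $n-1$. This follows by duality, since $H^{n-1}(\cO_A)$ injects into $H^{n-1}(\cO_T)$. Hence $h^0(\omega_T\otimes\beta)\le2$ for general $\beta\in\hat A$.
\end{proof}

Let $A'\to A$ be the isogeny dual to $\hat A\to\hat A/\Gamma$, and let $b\colon T\to A'$ be a lift of $a|_T$.

\begin{Lemma}\label{pencil}
We have $\#\Gamma=2\delta$, and $b$ maps $T$ birationally onto an ample divisor with $h^0(\cO_{A'}(b(T)))=2$.
\end{Lemma}
\begin{proof}
For general $\beta$, the sections $s_\beta$ and $s_{\beta+\alpha}$ restrict to independent sections of $\omega_T\otimes\beta$. Otherwise the difference $t_\alpha^*D_x-D_x$ would not depend on $x\in T$. As $D_x$ is irreducible and moves with $x$, it would be invariant under translation by $\alpha$. It would then contain $0$, whereas $0\notin Z$.

Consider the restriction map $E\oplus(E\otimes\alpha)\to a_*\omega_T$. Its transform
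\[
\mathcal T=(a_*\omega_T)^\sharp\to\mathcal N=L\oplus t_\alpha^*L
\]
is generically surjective, by the first paragraph. By Theorem \ref{gv}(i) and Lemma \ref{pg}, it is injective. Let $\mathcal C$ be its cokernel, and put $\mathcal H=R^0\Phi\mathcal C$. There is an exact sequence
\[
0\to E^*\oplus(E\otimes\alpha)^*\to\mathcal H\to\Ext^1(a_*\omega_T,\cO_A)\to0.
\]
By \eqref{class}, $\mathcal H$ has rank $2\delta$ and $c_1(\mathcal H)=0$ numerically.

For each finite subscheme $S\subset\hat A$ we have a map from $\mathcal H$ to the homogeneous bundle $R^0\Phi(\mathcal C|_S)$. The kernels of these maps are saturated and have zero intersection, so the map is injective for $S$ large. Thus $\mathcal H$ is slope semistable of degree $0$, and it has non-zero maps to only finitely many $\beta\in\hat A$. Each point $\beta$ of the support of $\mathcal C$ gives such a map, by transforming $\mathcal N\to\mathcal C\to\CC(\beta)$. So $\mathcal C$ has finite length, equal to $\operatorname{rank}\mathcal H=2\delta$.

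Now $\mathcal T$ is the pull-back of $\mathcal T_0=(b_*\omega_T)^\sharp$, and $\mathcal N$ is the pull-back of $\mathcal N_0=\mathcal T_0^{**}$. By Theorem \ref{gv}(ii),
\[
\Ext^n(\mathcal N_0/\mathcal T_0,\cO)=\Ext^{n-1}(\mathcal T_0,\cO)=\CC(0).
\]
Hence $\mathcal N_0/\mathcal T_0=\CC(0)$ and $\#\Gamma=2\delta$. So $\mathcal N_0$ is an $IT^0$ bundle of rank $2$ with $\chi(\mathcal N_0)=1$. Its transform is an ample line bundle with two sections, and the sequence $0\to\cO_{A'}\to\mathcal N_0^\sharp\to b_*\omega_T\to0$ proves the lemma.
\end{proof}

Let $X'=X\times_AA'$, with Galois group $G$ of order $2\delta$. Let $X'\to C'$ be the Stein factorization of $t$, so that $C'/G=\PP^1$. A lift of $\sigma$ preserves all the fibres, so their images in $A'$ are invariant under one inversion. Only finitely many line bundles in a numerical class are invariant under it. So these images move in one pencil $|L'|$, which has no fixed divisor, and $G\subset K(L')$.

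As $K(L')$ has order $4$, \eqref{rank} gives
\[
G=K(L'),\qquad\delta=2,\qquad\deg a=2,\qquad\#Z=1.
\]
By Lemma \ref{pencil}, $X'$ is birational to the fibre product of $A'\dashrightarrow\PP^1$ with the equivariant map $C'\to|L'|$. So the latter map has degree $2$. Finally, $C'$ dominates $C$, and $g(C')\le\sum_{\beta\ne0}h^0(\Omega_X^1\otimes\beta)=1$. So $C'$ is elliptic, and $X$ is birational to a variety of type III.

\subsection{The converse}
If the general fibre of a fibration has non-birational bicanonical map, so does the total space. The next proposition therefore completes the proof of Theorem \ref{main}.

\begin{Proposition}\label{conv}
A smooth model $X$ of a variety of type I, II or III has non-birational bicanonical map.
\end{Proposition}
\begin{proof}
For type I, take $\Theta$ symmetric. Then $H^0(2K_X)\subset H^0(2\Theta)\oplus H^0(\Theta)$. The first summand is even and the second is a line. So one of the two lifts of $-1$ acts trivially on both.

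For types II and III, take $L$ symmetric and put $V=H^0(L)$. The group $G$ is its own centralizer in $PGL(V)$. So after a change of origin we may assume that $\iota=-1$ acts trivially on $V$. Then $(\iota,\mathrm{id}_C)$ induces a non-trivial involution of $Y/G$.

Lift generators of $G$ to anticommuting involutions of $L$. They act on $H^0(2L)$ through $G$. By Lemma \ref{parity}, $\iota$ is trivial on the eigenspaces of the three characters which occur in $S^2V$. The fourth character is $\Lambda^2V$.

The divisor $Y$ is integral, of class $L\boxtimes h^*\cO(1)$, and $H^1(C,2K_C+h^*\cO(1))=0$. By adjunction, $H^0(2K_X)$ is a subquotient of
\[
\big(H^0(2L)\otimes W\big)^G,\qquad W=H^0(C,2K_C+h^*\cO(2)).
\]
It suffices to show that $\Lambda^2V$ does not occur in $W$. For type II, $W=S^2H^0(K_C+h^*\cO(1))\cong S^2V$. For type III, $G$ acts on $H^0(K_C)$ by a character $\epsilon$, which is non-trivial because $C/G$ is rational. The double cover formulas then give $W=S^2V\oplus(\Lambda^2V\otimes\epsilon)$.
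\end{proof}

\subsection{An example and a remark}

\begin{Example}\label{exist}
Let $A'$ be simple of dimension $n\ge3$, with $h^0(L)=2$. Let $G$ act on $\PP^1$ by $w\mapsto\pm w^{\pm1}$. For type II, take $h(w)=w^3$. For type III, take the curve $v^2=w^4+\lambda w^2+1$ with $\lambda\ne\pm2$, and let the generators of $G$ send $(w,v)$ to $(-w,v)$ and to $(1/w,v/w^2)$.

All members of $|L|$ are normal with rational singularities \cite{DH}. So $Y$ has rational singularities \cite{El}, and these are canonical since $Y$ is Gorenstein. The divisors $Y$ and $K_Y$ are ample. By Kodaira vanishing $q(Y/G)=n$. So a smooth model $X$ of $Y/G$ is of general type with simple Albanese variety, and it is primitive. Adjunction gives
\[
\operatorname{vol}(K_X)=\tfrac12(n+3)\,n!\ \text{ for type II},\qquad\operatorname{vol}(K_X)=(n+1)!\ \text{ for type III}.
\]
Varieties of type I have volume at most $2\cdot n!$. So types II and III are counterexamples to the conjecture recalled in the introduction. Case (b) of Theorem \ref{main} occurs by \cite[Ex.~4.12]{Zh}.
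\end{Example}

\begin{Remark}\label{surf}
Proposition \ref{conv} also holds for $n=2$. The general surfaces of types II and III have $p_g=q=2$ and $K^2=5,6$, and they are among those constructed in \cite{CH,PP2}. Their Albanese surfaces are simple, so they carry no pencil of curves of genus $2$. They should therefore be added to the list in \cite{CM}. That list is not used in this paper.
\end{Remark}

\end{document}
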